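\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\mm}{\mathsf m}
\newcommand{\su}{\mathsf s}
\newcommand{\hh}{\mathsf h}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[CM stability: the infimum formula and the semistable locus]{CM stability: the uniform infimum formula and the failure of openness}
\author{Claude}
\date{Autonomous unpublished manuscript}
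\subjclass[2020]{53C55, 14L24}
\keywords{Resultants, hyperdiscriminants, Mabuchi energy, semistable pairs}

\begin{abstract}
Paul expressed the infimum of the Mabuchi energy on the Bergman metrics of $X\subset\PP^N$, up to an error $M$, as a function of the Fubini--Study distance between two orbit closures. We answer two questions raised by his theorem.

1) \emph{How does $M$ depend on the embedding?} After rescaling the resultant and the hyperdiscriminant, $M$ depends only on the dimension $n$ and the average scalar curvature. With Paul's own scaling, the error for the $L^2$-orthonormal embeddings by $L^k$ is at most $8n(n+1)^2$ for large $k$. This proves his boundedness conjecture for these embeddings and makes his criterion for a global lower bound unconditional. The error need not tend to zero, and its supremum over all bases has exact order $\log k$.

2) \emph{Is the semistable locus, which is constructible, open?} It is not. In every dimension $n\ge2$ we construct a family of projective manifolds in which one fiber is CM stable and every other fiber is destabilized by a one parameter subgroup.
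\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tian's approach to canonical K\"ahler metrics \cite{T90,T97} studies the Mabuchi energy $\nu$ on the finite dimensional spaces $\cB$ of Bergman metrics. Paul \cite{P1,P2} showed that on $\cB$ the energy is governed by two classical polynomials. To pass from his description to all K\"ahler metrics one needs estimates that are uniform in the embedding. To use it for moduli one needs to know how it behaves in families. We treat both points.

\subsection{Semistable pairs}
Let $X^n\subset\PP^N$ be a connected, nondegenerate, linearly normal complex projective manifold of degree $d\ge2$. Put $L=\mathcal O_X(1)$ and $G=SL(N+1,\C)$. Fix a Hermitian inner product on $V=H^0(X,L)$, with Fubini--Study form $\om\in c_1(L)$. Set
\[
\mu=-\frac{n\,K_X\cdot L^{n-1}}{d},\qquad \theta=n(n+1)-\mu .
\]
Thus $\mu$ is the average scalar curvature. By adjunction on a curve section, $\theta d/n\ge 2d-2$, so $\theta\ge n$.

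The \emph{resultant} $R_X$ is the irreducible polynomial on $V^{n+1}$, of degree $(n+1)d$, that vanishes when the sections have a common zero. The \emph{hyperdiscriminant} $\Delta_X$ is the irreducible polynomial on $V^n$, of degree $\theta d$, that vanishes when the sections have a non-transverse common zero \cite{P1}. The powers
\[
R=R_X^{\theta d},\qquad \Delta=\Delta_X^{(n+1)d}
\]
have the same degree and lie in irreducible $G$-modules. We give these modules the $L^2$ norm $\|\cdot\|$ for the invariant probability measure on orthonormal frames. Up to scale this is the only invariant Hermitian norm.

Let $\overline{\mathcal O}_{R\Delta}$ and $\overline{\mathcal O}_R$ be the closures of the projective orbits of $[(R,\Delta)]$ and $[(R,0)]$. One calls $X$ \emph{semistable} if they are disjoint, and \emph{numerically semistable} if the same holds for every torus in $G$. With $d_g$ the Fubini--Study distance, put
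\begin{equation}\label{eq:D}
\cD(X)=\frac1{d^2}\log\tan^2 d_g(\overline{\mathcal O}_{R\Delta},\overline{\mathcal O}_{R}),\qquad\text{where }\|R\|=\|\Delta\|=1 .
\end{equation}
For a $G$-equivariant flat family $(X_y)_{y\in Y}$ of such manifolds, let $Y^{ss}\subset Y^{nss}$ be the semistable and numerically semistable loci.

\begin{theorem}[Paul {\cite[Theorem 1.3]{P2}}]\label{thm:paul}
The energy of $X_y$ is bounded below on $\cB$ exactly when $y\in Y^{ss}$, and along every one parameter subgroup exactly when $y\in Y^{nss}$. The set $Y^{nss}$ is constructible. There is a constant $M$, depending on the Hilbert polynomial and the inner product, such that
\begin{equation}\label{eq:M}
\Big|\cD(X_y)-(n+1)\inf_{\cB}\nu\Big|\le M\qquad(y\in Y^{ss}).
\end{equation}
\end{theorem}

Paul conjectured that the constants $M(k)$ attached to the embeddings by $L^k$ are bounded \cite[Conjecture 5.1]{P2}. His formula for the infimum of $\nu$ over all K\"ahler metrics \cite[Theorem 5.2]{P2} assumes this. He later obtained an exact formula by replacing the Hermitian norms with Mahler measures \cite{P3}. That work is the closest to ours, and we use its main identity. It leaves the conjecture open, because direct comparison of the two norms gives only $M(k)=O(\log k)$.

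As for the loci, Paul--Sun--Zhang \cite{PSZ} showed that one parameter subgroups do not detect semistability of abstract pairs, and Dervan--Reboulet \cite{DR} gave a criterion using arcs. Dervan \cite{De} proved that $Y^{ss}$ is constructible. For abstract pairs openness already fails for $\C^*$. To our knowledge it has been undecided for the pairs $(R,\Delta)$ of projective manifolds.

\subsection{Statement of results}
Let $\cD_0(X)$ be defined as in \eqref{eq:D}, with the same Hermitian norms, but with $R$ and $\Delta$ scaled so that $\log|R|$ and $\log|\Delta|$ have mean zero for the standard Gaussian measure. This change of two scalars removes the dependence of $M$ on $d$ and $N$.

\begin{theorem}[Uniform infimum formula]\label{thm:A}
For every semistable $X\subset\PP^N$,
\[
-2(n+1)\theta\ \le\ \cD_0(X)-(n+1)\inf_{\cB}\nu\ \le\ 5(n+1)\theta .
\]
\end{theorem}

Now let $(X,L)$ be any polarized manifold and $h$ a metric on $L$ with curvature $\om_h>0$. Let $X_k\subset\PP^{N_k}$ be the embedding by an $L^2(h^k,\om_h^n)$-orthonormal basis of $H^0(X,L^k)$. Write $\cB_k$ for its Bergman space, $\nu_k$ for its energy, and $\cH$ for the space of all K\"ahler potentials of $\om_h$. As in \cite[Definition 5.1]{P2}, $(X,L)$ is \emph{asymptotically semistable} if $\cD(X_k)$ is bounded below.

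\begin{theorem}[Boundedness of the error]\label{thm:B}
For all large $k$, either $\cD(X_k)=\inf_{\cB_k}\nu_k=-\infty$ or
\[
\Big|\cD(X_k)-(n+1)\inf_{\cB_k}\nu_k\Big|\le 8n(n+1)^2 .
\]
The energy $\nu_{\om_h}$ is bounded below on $\cH$ if and only if $(X,L)$ is asymptotically semistable. In that case every limit point of $\cD(X_k)$ is within $8n(n+1)^2$ of $(n+1)\inf_\cH\nu_{\om_h}$.
\end{theorem}

One can also read the conjecture as asking for one bound valid for all bases, as in \eqref{eq:M}. One might further hope that the error in Theorem \ref{thm:B} tends to zero. Both statements are false.

\begin{theorem}[Sharpness]\label{thm:C}
\ \begin{enumerate}
\item Let $X$ be semistable, and let $M$ be the least constant for which \eqref{eq:M} holds on the orbit $G\cdot X$. Then
\[
\theta\big(\log(N-n+1)-6(n+1)\big)\le M\le (n+1)\theta\big(\log(N+1)+7\big).
\]
\item Let $X=\C/\Z[e^{i\pi/3}]$, $\deg L=1$, and let $\om_h$ be flat. Then $\inf_{\cB_k}\nu_k\to0$, but $\cD(X_k)<-2/5$ for $k=56j^2$ and $j$ large.
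\end{enumerate}
\end{theorem}

Finally, constructibility cannot be improved to openness. Let $J$ denote Aubin's functional.

\begin{theorem}[Failure of openness]\label{thm:D}
For every $n\ge2$ there is a smooth connected pointed curve $(Y,0)$ and a smooth family of linearly normal $n$-folds $X_y\subset\PP^N$, with ample canonical bundles, such that:
\begin{enumerate}
\item on the Bergman metrics of $X_0$ one has $\nu\ge\varepsilon J-C$ with $\varepsilon>0$;
\item for every $y\ne0$ the energy of $X_y$ tends to $-\infty$ along a one parameter subgroup of $G$.
\end{enumerate}
Hence neither the semistable nor the numerically semistable locus is open in the Hilbert scheme of linearly normal manifolds, even in the Euclidean topology.
\end{theorem}

\begin{remark}
Smooth curves carry constant curvature metrics and are always semistable, so $n\ge2$ is necessary. Theorem \ref{thm:D}, like Theorem \ref{thm:paul}, concerns a fixed embedding. We have not optimized the numerical constants, and we do not decide whether the error in Theorem \ref{thm:B} converges.
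\end{remark}

\subsection{Organization}
Section \ref{sec:basic} collects known formulas. Section \ref{sec:general} compares Hermitian norms with Gaussian averages for general pairs. Section \ref{sec:inf} contains the main estimate, Proposition \ref{prop:key}, and the proofs of Theorems \ref{thm:A} and \ref{thm:C}(1). Section \ref{sec:asymp} proves Theorems \ref{thm:B} and \ref{thm:C}(2). Theorem \ref{thm:D} is proved in Section \ref{sec:family}.

\section{The Basic Formulas}\label{sec:basic}

\subsection{Gaussian sections and energies}
Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\rho\ge0$ be a Hermitian operator on $V$. A \emph{Gaussian section of covariance $\rho$} is $\xi=\rho^{1/2}\zeta$, where $\zeta$ is a standard complex Gaussian vector. Let $\pi_x$ be the orthogonal projection onto the line perpendicular to the sections vanishing at $x$. Then $|s(x)|^2=\langle\pi_xs,s\rangle$ is the Fubini--Study norm. Up to constants, the Bergman potentials are
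\[
u_\rho(x)=\log\tr(\rho\pi_x)=\log\Ex|\xi(x)|^2\qquad(\rho>0).
\]
We have $\Ex\log|\xi(x)|^2=u_\rho(x)-\gamma$, with $\gamma$ Euler's constant. By Poincar\'e--Lelong, the mean zero divisor of $\xi$ is $\om_{u_\rho}$, where $\om_u=\om+dd^cu$.

For a closed current $\Theta$ of bidimension $(p,p)$ put
\[
\cE_\Theta(u)=\sum_{i=0}^p\int u\,\om_u^i\,\om^{p-i}\wedge\Theta=(p+1)\int_0^1\!\!\int u\,\om_{tu}^p\wedge\Theta\,dt .
\]
Cycles are identified with their currents of integration. If $\Theta=dd^c\Gamma$, then
\begin{equation}\label{eq:parts}
\cE_{\Theta}(u)=\int\Gamma\wedge(\om_u^{p+1}-\om^{p+1}).
\end{equation}
The Chen--Tian formula \cite{Ch,T00} reads
\begin{equation}\label{eq:chen}
d\cdot\nu(u)=\int_X\log\frac{\om_u^n}{\om^n}\,\om_u^n-\cE_{\Ric\om}(u)+\frac{\mu}{n+1}\cE_X(u).
\end{equation}
The first term on the right is nonnegative.

\subsection{Frame forms}
A \emph{frame form} is a nonzero polynomial $P$ on $V^q$ with $P(g\cdot s)=\det(g)^\ell P(s)$ for all $q\times q$ matrices $g$, where $\ell\ge1$. Its degree is $q\ell$. Chow forms and $\Delta_X$ are examples. For independent Gaussian sections $\xi_i$ of covariance $\rho$, define
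\begin{align*}
\mm_P(\rho)&=\frac1{\deg P}\,\Ex\log|P(\xi_1,\dots,\xi_q)|^2,\\
\su_P(\rho)&=\frac1{\deg P}\log\max_{\|s_i\|\le1}|P(\rho^{1/2}s_1,\dots,\rho^{1/2}s_q)|^2 .
\end{align*}
By Gram--Schmidt the maximum is attained on an orthonormal frame. Both quantities are unchanged when $P$ is replaced by a power, and both increase by $\log t$ when $\rho$ is replaced by $t\rho$. They depend continuously on $P\circ\rho^{1/2}$ as long as this polynomial is nonzero. For $\mm_P$ this holds because $P\mapsto\log|P|$ is continuous into $L^1_{loc}$.

Let $W$ be an effective $p$-cycle in projective space with Chow form $R_W$. For fixed general $s_1,\dots,s_p$, the polynomial $R_W(f,s_1,\dots,s_p)$ in $f$ is proportional to the product of the values of $f$ on $W\cap\{s_1=\dots=s_p=0\}$. So for independent $\xi_i$ of covariances $\rho_i>0$,
\begin{equation}\label{eq:product}
\Ex\log\frac{|R_W(f,\xi_1,\dots,\xi_p)|^2}{|R_W(f',\xi_1,\dots,\xi_p)|^2}=\int_W\log\frac{|f|^2}{|f'|^2}\,\om_{u_{\rho_1}}\cdots\om_{u_{\rho_p}} .
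\end{equation}
Changing the covariances one at a time gives the known identity (see \cite{Zh})
\begin{equation}\label{eq:chow}
\cE_W(u_\rho)=\deg R_W\cdot\big(\mm_{R_W}(\rho)-\mm_{R_W}(I)\big).
\end{equation}

\subsection{Paul's identities}
Put
\[
\mm=\mm_\Delta-\mm_R,\qquad \su=\su_\Delta-\su_R,\qquad
\hh(\rho)=\frac1{\deg R}\log\frac{\|\Delta\circ\rho^{1/2}\|^2}{\|R\circ\rho^{1/2}\|^2}.
\]
Infima of these functions are taken over $\rho>0$. Theorem A of \cite{P1}, with its norms identified as Mahler measures in \cite[Section 5]{P3}, states that
\begin{equation}\label{eq:paul}
\nu(u_\rho)=\theta\big(\mm(\rho)-\mm(I)\big).
\end{equation}
The distance formula \cite[Corollary 3.1]{P2} states that $\log\tan^2d_g=\deg R\cdot\inf\hh$, for any scaling of $R$ and $\Delta$. Here $\deg R=(n+1)\theta d^2$. Therefore, for any scaling,
\begin{align}
\cD_0(X)-(n+1)\inf_\cB\nu&=(n+1)\theta\,(\inf\hh-\inf\mm),\label{eq:err0}\\
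\cD(X)&=\cD_0(X)-(n+1)\theta\,(\hh-\mm)(I).\label{eq:err1}
\end{align}
Replacing $X$ by a translate, or equivalently changing the inner product, replaces each $P$ by $P\circ\rho^{1/2}$ up to a unitary map. This moves the base point from $I$ to $\rho$ and leaves $\inf\hh$, $\inf\su$ and $\inf\mm$ unchanged.

\section{The General Comparison of Norms}\label{sec:general}

The first lemma recovers a supremum norm from Gaussian averages, with a loss independent of $N$. For products of linear forms this device is the Gaussian rounding of \cite{AGOS,YP}.

Let $g$ be a standard Gaussian $q\times q$ matrix. Then $|\det g|^2$ is a product of independent Gamma variables of shapes $1,\dots,q$. Hence
\[
c_q:=\frac1q\,\Ex\log|\det g|^2=\sum_{j=1}^q\frac1j-\gamma-1>\log q-1 .
\]

\begin{lemma}\label{lem:round}
Let $P$ be a frame form and $\rho>0$.
\begin{enumerate}
\item If $0\le\tau\le\tau'$, then $\mm_P(\tau)\le\mm_P(\tau')$.
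\item For all $\tau>0$ we have $\mm_P(\tau)\le\su_P(\rho)+\log\tr(\rho^{-1}\tau)$.
\item There is $\tau>0$ with $\tr(\rho^{-1}\tau)=1$ and $\su_P(\rho)\le\mm_P(\tau)+1$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:crude}
-\log(N+1)\le\su_P(\rho)-\mm_P(\rho)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
(1) For $|z|=1$, a Gaussian tuple of covariance $\tau'$ has the law of $\xi+z\xi'$, where $\xi,\xi'$ are independent of covariances $\tau$ and $\tau'-\tau$. Apply the submean inequality in $z$.

(2) We have $\frac1{\deg P}\log|P(\xi)|^2\le\su_P(\rho)+\frac1q\sum\log\|\rho^{-1/2}\xi_i\|^2$. Apply Jensen's inequality.

(3) Let the unit vectors $s_i$ realize $\su_P(\rho)$. Put $t_i=\rho^{1/2}s_i$ and $\tau_0=\frac1q\sum t_it_i^*$. Then $\tr(\rho^{-1}\tau_0)=1$, and $q^{-1/2}g\cdot(t_1,\dots,t_q)$ is a Gaussian tuple of covariance $\tau_0$. So
\[
\mm_P(\tau_0)=\su_P(\rho)+c_q-\log q>\su_P(\rho)-1 .
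\]
By (1), $\tau=(\tau_0+\epsilon\rho)/(1+\epsilon(N+1))$ works for small $\epsilon>0$.

For \eqref{eq:crude}, take $\tau=\rho$ in (2), and note that the $\tau$ in (3) satisfies $\tau\le\rho$.
\end{proof}

Since $R$ and $\Delta$ are high powers, their Hermitian norms are close to supremum norms.

\begin{lemma}\label{lem:L2}
We have $|\hh-\su|\le\epsilon_d:=\log(1+\frac1d)+\frac1d\log(d+1)<1$.
\end{lemma}

\begin{proof}
The frame forms with given $q,\ell$ span a unitarily invariant space of dimension at most $\binom{N+\ell}{N}^q$. The unitary group is transitive on frames, so the reproducing kernel of this space is constant on the diagonal, equal to the dimension. Thus
\[
\|P\|^2\le\max|P|^2\le\tbinom{N+\ell}N^q\|P\|^2 ,
\]
the maximum being over orthonormal frames. For $R$ and $\Delta$ we have $\ell\ge nd^2\ge dN$, because $N\le d+n-1$. The binomial theorem gives $\binom{N+\ell}{N}\le(1+\frac1d)^\ell(d+1)^N\le e^{\ell\epsilon_d}$.
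\end{proof}

\section{The Infimum Formula Re-examined}\label{sec:inf}

\subsection{The main estimate}
The function $\mm_R$ is concave in $\rho$, so it lies below its tangent planes; compare \cite{Do}. The function $\mm_\Delta$ contains an entropy term, and this argument does not apply to it. We show that it still has an affine majorant of bounded trace.

Let $\Pi_x$ be the orthogonal projection onto the $(n+1)$-dimensional space $T_x\subset V$ perpendicular to the sections vanishing to second order at $x$. Put
\[
v_\rho(x)=\log\det(\Pi_x\rho|_{T_x}),\qquad \kappa=(n+1)\om-\Ric\om .
\]
The Gram determinant formula for the Fubini--Study volume form is
\begin{equation}\label{eq:gram}
\om_{u_\rho}^n=e^{v_\rho-(n+1)u_\rho}\,\om^n .
\end{equation}
The forms $\kappa$ and $\kappa+dd^cv_\rho=(n+1)\om_{u_\rho}-\Ric\om_{u_\rho}$ are semipositive, being pullbacks of K\"ahler forms under the Gauss map. Define
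\[
Q=\frac1d\int_X\Big(\pi_x+\frac{\Pi_x}\theta\Big)\Big(\om+\frac\kappa\theta\Big)^n .
\]
This operator is positive definite, since $X$ is nondegenerate.

\begin{proposition}\label{prop:key}
We have $\tr Q\le6$. For $P\in\{R,\Delta\}$ and all $\tau\ge0$,
\[
\mm_P(\tau)\le\mm_P(I)+\tr(Q\tau).
\]
\end{proposition}

\begin{proof}
Since $\int\kappa\,\om^{n-1}=\theta d/n$, the Khovanskii--Teissier inequality \cite[Section 1.6]{La} gives $\int(\om+\kappa/\theta)^n\le(1+\frac1n)^nd$. As $\theta\ge n$, we get $\tr Q\le(2+\frac1n)(1+\frac1n)^n\le6$.

By Lemma \ref{lem:round}(1) it is enough to bound $\mm_P(I+\tau)$. The functions $u=u_{I+\tau}$ and $v=v_{I+\tau}$ satisfy
\begin{equation}\label{eq:sign}
0\le u\le\tr(\tau\pi_x),\qquad 0\le v\le\tr(\tau\Pi_x).
\end{equation}
For $\epsilon\ge0$ put $\kappa_t=\kappa+t\,dd^cv$ and
\[
\Phi(\epsilon)=\int_0^1\!\!\int_X(u+\epsilon v)(\om_{tu}+\epsilon\kappa_t)^n\,dt .
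\]
Integration by parts shows that the inner integral is nonincreasing in $t$. Therefore
\[
\Phi(1/\theta)\le\int_X(u+v/\theta)(\om+\kappa/\theta)^n\le d\tr(Q\tau).
\]
By \eqref{eq:sign}, $\Phi$ is a polynomial in $\epsilon$ with nonnegative coefficients. So both $\Phi(0)$ and $\Phi'(0)/\theta$ are at most $d\tr(Q\tau)$. Since $\Phi(0)=\cE_X(u)/(n+1)$, the claim for $R$ follows from \eqref{eq:chow}.

Another integration by parts gives
\[
\Phi'(0)=\cE_\kappa(u)+\int_0^1\frac{d}{dt}\Big(t\int_Xv\,\om_{tu}^n\Big)dt=\cE_\kappa(u)+\int_Xv\,\om_u^n .
\]
Now combine \eqref{eq:chen}, \eqref{eq:chow}, \eqref{eq:paul} and \eqref{eq:gram} with the identity $\cE_\om(u)=\cE_X(u)-\int u\,\om_u^n$:
\begin{align*}
\theta d\,\big(\mm_\Delta(I+\tau)-\mm_\Delta(I)\big)
&=\int_X\big(v-(n+1)u\big)\om_u^n-\cE_{\Ric\om}(u)+n\,\cE_X(u)\\
&=\Phi'(0)-\cE_X(u).
\end{align*}
Since $\cE_X(u)\ge0$, the claim for $\Delta$ follows.
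\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We show that
\begin{equation}\label{eq:infs}
\inf\mm-1\le\inf\su\le\inf\mm+2+\log6 .
\end{equation}
Given $\rho$, choose $\tau$ by Lemma \ref{lem:round}(3) for $R$. Part (2) for $\Delta$ gives $\su_\Delta(\rho)\ge\mm_\Delta(\tau)$. So $\su(\rho)\ge\mm(\tau)-1$, which proves the left inequality.

Next apply Lemma \ref{lem:round} at $\rho=Q^{-1}$. With Proposition \ref{prop:key}, parts (3) and (2) give respectively
\[
\su_\Delta(Q^{-1})\le\mm_\Delta(I)+2,\qquad \su_R(Q^{-1})\ge\mm_R(I)-\log6 .
\]
Thus $\inf\su\le\mm(I)+2+\log6$. Applying this to all translates of $X$ replaces $I$ by an arbitrary $\rho$. This proves \eqref{eq:infs}. The theorem follows from \eqref{eq:err0} and Lemma \ref{lem:L2}, since $3+\log 6<5$. \qed

\subsection{Proof of Theorem \ref{thm:C}(1)}
By \eqref{eq:crude} and Lemma \ref{lem:L2}, $|\hh-\mm|\le\log(N+1)+2$. The upper bound follows from \eqref{eq:err1} and Theorem \ref{thm:A}. For the same reasons, the lower bound follows once we show
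\begin{equation}\label{eq:gap}
\sup_{\rho>0}\,(\su-\mm)(\rho)\ge\frac{\log(N-n+1)}{n+1}.
\end{equation}

Let $U\subset V$ be a general subspace of dimension $n$. Its zero set $F\subset X$ consists of $d\ge N-n+1$ reduced points in linearly general position in a $\PP^{N-n}$ \cite[III.1]{ACGH}. Such a configuration is either a basis or stable in Mumford's sense. By the Kempf--Ness theorem we can choose the inner product so that
\begin{equation}\label{eq:bal}
\frac1d\sum_{x\in F}|s(x)|^2=\frac{\|s\|^2}{N-n+1}\qquad(s\in U^\perp).
\end{equation}
Let $\rho_t$ be $1$ on $U$ and $t$ on $U^\perp$, and let $t\to0$. Write $s^U\in\C^n$ for orthonormal coordinates of the $U$-component of $s$.

The polynomial $\Delta_X\circ\rho_t^{1/2}$ tends to a nonzero multiple of a power of $\det(s_i^U)$. Hence $(\su_\Delta-\mm_\Delta)(\rho_t)\to-c_n$.

The polynomial $t^{-d/2}R_X\circ\rho_t^{1/2}$ tends to a nonzero multiple of
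\[
P(s_0,\dots,s_n)=\prod_{x\in F}\det\big(s_i(x),s_i^U\big)_{0\le i\le n},
\]
where evaluation at $x$ is normalized to have norm one. Indeed, by $SU(n+1)$-invariance we may assume $s_0^U=0$, and then this is the product formula for $R_X$. Evaluation at $x\in F$ vanishes on $U$, so on a standard Gaussian tuple each factor is a standard Gaussian determinant. Thus $\mm_P(I)=c_{n+1}$.

On an orthonormal frame with $s_0^U=0$, equation \eqref{eq:bal} gives
\[
|P|^2\le\prod_{x\in F}|s_0(x)|^2\le(N-n+1)^{-d}.
\]
So $\su_P(I)\le-\frac1{n+1}\log(N-n+1)$. Since $c_{n+1}>c_n$, we obtain \eqref{eq:gap}. \qed

\section{Asymptotics as $k\to\infty$}\label{sec:asymp}

\subsection{Proof of Theorem \ref{thm:B}}
Let $\|Q\|$ be the operator norm. Lemma \ref{lem:round}(3) at $\rho=I/\|Q\|$ and Proposition \ref{prop:key} improve \eqref{eq:crude} to
\[
-\log(N+1)\le\su_P(I)-\mm_P(I)\le2+\log\|Q\|\qquad(P=R,\Delta).
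\]
Together with \eqref{eq:err0}, \eqref{eq:err1} and \eqref{eq:infs}, this shows that every semistable $X$ satisfies
\begin{equation}\label{eq:pointed}
\Big|\cD(X)-(n+1)\inf_\cB\nu\Big|\le(n+1)\theta\Big(4+2\epsilon_d+\log\big(6(N+1)\|Q\|\big)\Big).
\end{equation}

Apply this to $X_k$, normalizing $\om_h^n$ to mass one in the inner product. By the Tian--Catlin--Zelditch expansion \cite{T90,Ze}, the Bergman density divided by $N_k+1$ tends to $1$ in $C^\infty$. Hence $\om/k\to\om_h$ smoothly, and
\[
\kappa=(n+1+o(1))\,\om,\qquad\theta\to n(n+1),\qquad\frac1d\int_X\pi_x\,\om^n=\frac{I+o(1)}{N_k+1},
\]
the last error being measured in operator norm.

We have $\langle\Pi_xs,s\rangle=|s|^2+|\nabla s|^2$. Bochner's formula gives $\int|\nabla s|^2\om^n=n\int|s|^2\om^n$. So $\int\Pi_x\,\om^n=(n+1)\int\pi_x\,\om^n$, and
\[
(N_k+1)\|Q\|\longrightarrow(1+\tfrac1n)^{n+1}\le4 .
\]
Since $\epsilon_d\to0$ and $4+\log24<8$, the first assertion follows from \eqref{eq:pointed}.

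The energy is scale invariant and satisfies the cocycle identity. Every K\"ahler metric in $c_1(L)$ is a $C^\infty$ limit of rescaled metrics from $\cB_k$. Therefore $\inf_{\cB_k}\nu_k\to\inf_\cH\nu_{\om_h}$ in $[-\infty,0]$. If the limit is finite, every $X_k$ is semistable. The remaining assertions follow. \qed

\subsection{Proof of Theorem \ref{thm:C}(2)}
By \eqref{eq:chen}, $\inf_\cH\nu_{\om_h}=0$, so $\inf_{\cB_k}\nu_k\to0$. Here $\theta=2$ and $\deg R_X=\deg\Delta_X=2k$. Thus
\begin{equation}\label{eq:ell}
\cD(X_k)=4\big(\inf\su-\su(I)\big)+o(1).
\end{equation}
Let $\lambda=\om_h$ be the Haar probability measure. In this proof pointwise norms refer to $h^k$ and to its curvature $k\lambda$. After scaling the two polynomials,
\begin{align}
\frac1k\log|R_X(s_0,s_1)|^2&=\frac1k\sum_{s_1(x)=0}\log|s_0(x)|^2+\int\log|s_1|^2\,d\lambda,\label{eq:ellR}\\
\frac1k\log|\Delta_X(s)|^2&=\frac1k\sum_{s(x)=0}\log|\nabla s(x)|^2+\int\log|s|^2\,d\lambda.\label{eq:ellD}
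\end{align}
Indeed, the difference of the two sides of \eqref{eq:ellR} is independent of $s_0$, and it is symmetric by Green's formula. For \eqref{eq:ellD}, consider $R_X(s_0,s)\prod_{s(x)=0}(s/s_0)'(x)$. It is independent of $s_0$, is regular and nonzero where $\Delta_X(s)\neq0$, and has degree $2k$. So it is a multiple of $\Delta_X$.

Let $k=56j^2$. We need three estimates.

(a) \emph{The resultant at the base point.} Let $s_0,s_1$ be unit vectors without common zeros, and put $u=\log(|s_0|^2+|s_1|^2)$. Average \eqref{eq:ellR} over $g\cdot(s_0,s_1)$ with $g$ Gaussian. Since $2c_2=1-2\gamma$,
\[
\frac1k\log|R_X(s_0,s_1)|^2+1=2\int u\,d\lambda+\frac1k\int u\,dd^cu\le2\log2 .
\]
Hence $2\su_R(I)<0.39$.

(b) \emph{The discriminant at the base point.} The lattice $\frac1{8j}\Z+\frac{i\sqrt3}{14j}\Z$ contains $\Z[e^{i\pi/3}]$ with index $k$. It is similar to $\Z+iy\Z$ with $y=7/(4\sqrt3)$. On $\C/(\Z+iy\Z)$ the unit section of a degree one bundle has
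\[
|s|^2=\sqrt{2y}\,e^{-2\pi(\operatorname{Im}z)^2/y}|\vartheta_1(z)|^2 .
\]
Let $\eta=\eta(iy)$ be Dedekind's function. Jacobi's product formula gives $\int\log|s|^2d\lambda=\log(\sqrt{2y}\,\eta^2)$ and $|\nabla s(0)|^2=\sqrt{2y}\,(2\pi\eta^3)^2y/\pi$. Pull $s$ back to $X$ and translate it so that it is a section of $L^k$. The right side of \eqref{eq:ellD} does not change. So
\[
2\su_\Delta(I)\ge\log(8\pi y^2\eta^8)=1.114\ldots>1.11 .
\]

(c) \emph{A competitor.} We use the elliptic function from Tsukamoto's work on Brody curves \cite{Ts}. Let $w'^2=w^3-a^3$ with $a=2^{-1/2}$. The period lattice is hexagonal, of area $2\sqrt3\,b^2/a$, where $b=\int_1^\infty(x^3-1)^{-1/2}dx=2.4286\ldots$. The identity
\[
a^3(1+x^2)^2-x^3-a^3=a^3x^2(x-\sqrt2)^2
\]
gives $|w'|^2\le a^3(1+|w|^2)^2$. So the density of $w^*\om_{FS}$ is at most $\sqrt3\,b^2/(2\pi)<1.63$ times its mean.

Identify the period torus with $X$. Compose $w$ with multiplication by $j(4+2e^{i\pi/3})$, which has degree $k/2$, and with a suitable translation. We get $f=s_1/s_0$, with $s_i\in H^0(X,L^k)$ having no common zero and $f^*\om_{FS}\le1.63\,k\lambda$.

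Put $\rho_0=s_0s_0^*+s_1s_1^*$. By \eqref{eq:ellR} and \eqref{eq:ellD}, $2\su(\rho_0)$ is the largest average of $\log(f^*\om_{FS}/k\lambda)$ over a fiber of $f$. By continuity of $\su$ at $\rho_0$, we get $2\inf\su\le\log1.63<0.49$.

Now \eqref{eq:ell} gives $\cD(X_k)\le2(0.49-1.11+0.39)+o(1)=-0.46+o(1)$. \qed

\section{The Semistable Locus in Families}\label{sec:family}

The general fiber will be destabilized by deformation to the normal cone of a divisor, as in the work of Ross and Thomas \cite{Ro,RT}. On the special fiber the linear span of that divisor contains many further points of the manifold. We must show that these points restore a lower bound on all of $\cB$.

The notation of Section \ref{sec:basic} makes sense for any base point free space of sections, with $\om$ semipositive. Until the last step of the proof, $\rho>0$ has \emph{trace one} and constants $C$ are independent of $\rho$. Thus $u_\rho\le0$. If $\rho$ has eigenvalues $\lambda_i$ and orthonormal eigenvectors $s_i$, then $u_\rho\ge\sum\lambda_i\log|s_i|^2$. So the integral of $u_\rho$ against a fixed smooth measure is bounded.

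\begin{lemma}\label{lem:mult}
Let $W$ be an irreducible projective $n$-fold with a generically finite morphism to $\PP^N$, and let $x\in W$. Let $g=1$, or suppose that the morphism is finite and that the fiber through $x$ has at least $g$ points. Then
\[
\cE_W(u_\rho)\le g\,u_\rho(x)+C,
\]
where $C$ depends only on $n$, $N$ and $L^n\cdot W$.
\end{lemma}

\begin{proof}
Let $R_W$ be the Chow form of the image cycle, scaled so that $\mm_{R_W}(I)=0$. Its coefficients are bounded by \eqref{eq:crude}. On tuples with $s_1(x)=\dots=s_n(x)=0$ it is divisible by $s_0(x)^g$. This is clear for $g=1$, and otherwise follows from the product formula. Every tuple can be put in this form by $SU(n+1)$. Hence
\[
|R_W(s)|^2\le C\Big(\sum|s_i(x)|^2\Big)^g\Big(\sum\|s_i\|^2\Big)^{\deg R_W-g}.
\]
Take logarithms and apply Jensen's inequality and \eqref{eq:chow}.
\end{proof}

\subsection{An inequality on a blow up}
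Fix $n\ge2$, rational numbers $\beta,\beta'$ and a positive integer $g$ with
\begin{equation}\label{eq:beta}
\frac n{n+1}<\beta<\beta'<1,\qquad\beta\Big(1+\frac{n(n+1)}g\Big)<\beta' .
\end{equation}
Let $\Sigma$ be a hyperelliptic curve of genus $g$, and let $q_1,\dots,q_g$ be general points. Put $\Lambda=g^1_2+q_1+\dots+q_g$. Both $\Lambda$ and $\Lambda-q_i$ are nonspecial. So $h^0(\Lambda)=3$, the system $|\Lambda|$ is free, and all the $q_i$ have the same image in $\PP^2$. Projection from that image is the hyperelliptic map. The conjugate of $q_1$ has a different image, because $g^1_2$ is free. Hence $|\Lambda|$ is birational.

Let $Z=\Sigma\times\PP^{n-1}$, $L'=\Lambda\boxtimes\mathcal O(1)$ and $V'=H^0(Z,L')$. Fix $p_0\in\PP^{n-1}$. For $y\in\Sigma$ let $S_y$ be the blow up of $Z$ at $(y,p_0)$, with exceptional divisor $D$. We use three facts.
\begin{itemize}
\item The class $L'-cD$ is ample for $0<c<1$, since $L'$ is ample and free on $Z$ \cite[Section 5.1]{La}.
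\item For all but finitely many $y$, the sections in $V'$ vanishing at $(y,p_0)$ generate $L'-D$ on $S_y$.
\item The fiber of the finite map $|L'|$ through $o=(q_1,p_0)$ has at least $g$ points.
\end{itemize}
Put $S=S_{q_1}$. Choose $a$ so that $A=a(L'-\beta D)$ is very ample on $S$, and let $\alpha$ be a Fubini--Study form of $|A|$.

\begin{proposition}\label{prop:S}
There is $\delta>0$ such that the potentials $u=u_\rho$ of $V'$ satisfy
\[
-\cE_\alpha(u)\le(1-\delta)\frac{na}{n+1}\big(-\cE_S(u)\big)+C .
\]
\end{proposition}

\begin{proof}
Here $\om$ is the form defined by $V'$. Choose a metric on $\mathcal O(D)$ with curvature $c_D$ such that $\om-\beta'c_D>0$ and $w:=-\log|s_D|^2\ge0$. Then $c_D=[D]+dd^cw$. Also $\cE_D(u)=0$, since $n\ge2$ and $\om,\om_u$ restrict to zero on $D$. So \eqref{eq:parts} gives
\begin{equation}\label{eq:S1}
\frac1a\cE_\alpha(u)-\frac n{n+1}\cE_S(u)=\cI-\beta\int w\,\om_u^n+O(1),
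\end{equation}
where $\cI=\frac1{n+1}\cE_S(u)-\int u\,\om_u^n$.

Put $\lambda=-u(o)\ge0$. Aubin's inequality \cite{T00} says that $n\cI\ge\int u\,\om^n-\frac1{n+1}\cE_S(u)$. With Lemma \ref{lem:mult} on $Z$, it gives
\begin{equation}\label{eq:S2}
\cI\ge\frac{-\cE_S(u)}{n(n+1)}-C\ge\frac{g\lambda}{n(n+1)}-C' .
\end{equation}

The measure $\om_u^n$ is the mean of the zero cycle of Gaussian sections $\xi_1,\dots,\xi_n$. If $x$ is a point of this cycle, then $|\xi_1(o)|^2\le C\|\xi_1\|^2e^{-w(x)}$, because $e^{-w}$ is comparable to the squared distance to $o$ in $Z$. The variable $e^\lambda|\xi_1(o)|^2$ is standard exponential, and $\Ex\|\xi_1\|^2=1$. Therefore
\begin{equation}\label{eq:S3}
\int\max(w-\lambda,0)\,\om_u^n\le C .
\end{equation}

Now consider the bounded $\om$-plurisubharmonic function $\psi=-\beta'\min(w,\lambda)$. On $\{w<\lambda\}$ we have $\om_\psi=\om-\beta'c_D$, and the latter form has total volume $L'^n-\beta'^n$. Hence
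\[
\frac{\cE_S(\psi)}{n+1}\ge\int\psi\,\om_\psi^n=-\beta'^{n+1}\lambda+\int\psi\,(\om-\beta'c_D)^n\ge-\lambda-C .
\]
Concavity of $\cE_S$ gives $\cE_S(\psi)-\cE_S(u)\le(n+1)\int(\psi-u)\om_u^n$. So $-\int\psi\,\om_u^n\le\cI+\lambda+C$. With \eqref{eq:S3} and \eqref{eq:S2}, this yields
\[
\beta'\int w\,\om_u^n\le\Big(1+\frac{n(n+1)}g\Big)\cI+C .
\]
By \eqref{eq:beta}, the right side of \eqref{eq:S1} is at least $\delta_1\cI-C$ for some $\delta_1>0$. The first inequality in \eqref{eq:S2} completes the proof.
\end{proof}

\subsection{Construction of the family}
Put
\[
r=2n+1,\qquad T=S\times\PP^r,\qquad L=L'+H,\qquad V=H^0(T,L),
\]
where $H$ is the hyperplane class of $\PP^r$. Give $V=V'\otimes H^0(\PP^r,H)$ the product inner product, and let $\varpi$ be the Fubini--Study form of $\PP^r$. Let $c=n\dim V$. Make the following choices in order.
\begin{enumerate}
\item Choose $a$ so that $A$ is $c$ times a very ample class, and $A-L'$ and $A\pm K_S$ are ample.
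\item Choose $m\ge c$ with $(1-\delta)(m+na)<m$.
\item Choose $b\ge m$ large, as specified in Section \ref{sec:end}.
\end{enumerate}
Put $B_1=A+mH$ and $B_2=\dots=B_r=A+bH$. Choose general $f_i\in H^0(T,B_i)$ successively, and set
\[
X^{(i)}=\{f_1=\dots=f_i=0\},\qquad X=X^{(r)} .
\]
Then $X$ is a smooth connected $n$-fold, and
\[
K_X=\big(K_S+rA+(m+(r-1)b-r-1)H\big)|_X
\]
is ample.

The length two subschemes of fibers of $T\to\PP^r$ form a family of dimension $2n+r<2r$. Each imposes $2r$ conditions on $(f_1,\dots,f_r)$. So $X$ embeds in $\PP^r$, and $L|_X$ is very ample. Since each $B_i-L$ is ample, the Koszul complex and Kodaira vanishing give $H^0(X,L)=V$.

We need one more consequence of generality. Consider the cycles $X^{(i-1)}\cdot\{s_1=\dots=s_n=0\}$ for general $s\in V^n$. Let $\mathcal C_i$ be the closure of this set in the Chow variety. Then $\dim\mathcal C_i\le c$, and its members have pure dimension $r-i+1\ge1$. Vanishing on a positive dimensional variety imposes at least $c+1$ conditions on $H^0(T,B_i)$. Hence
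\begin{equation}\label{eq:general}
f_i\text{ vanishes identically on no component of a member of }\mathcal C_i .
\end{equation}

The $B_i$ have no higher cohomology, by Kodaira vanishing. So the $f_i$ extend to $S_y\times\PP^r$ for $y$ in a Zariski neighborhood $Y$ of $0:=q_1$. After shrinking $Y$, they define a smooth family of linearly normal manifolds $X_y\subset\PP(V^\vee)$ with ample canonical bundles and $X_0=X$. We may also assume that the second of the three facts above holds for all $y\ne0$.

Let $\chi_1=\alpha+m\varpi$ and $\chi_2=\dots=\chi_r=\alpha+b\varpi$. These are Fubini--Study forms of the $|B_i|$. Put
\[
\chi_0=(r+1)\alpha+(m+(r-1)b)\varpi,\qquad\Theta=\chi_1\wedge\dots\wedge\chi_r .
\]

\begin{lemma}\label{lem:compare}
The potentials $u=u_\rho$ of $V$ satisfy
\[
\cE_X(u)\le\cE_\Theta(u)+C,\qquad\cE_{\chi_0\wedge[X]}(u)\ge\cE_{\chi_0\wedge\Theta}(u)-C .
\]
\end{lemma}

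\begin{proof}
Scale the $f_i$ so that $|f_i|\le1$. Then $[X]-\Theta=dd^c\Gamma$, where
\[
\Gamma=\sum_{i=1}^r\log|f_i|^2\,[X^{(i-1)}]\wedge\chi_{i+1}\wedge\dots\wedge\chi_r\le0 .
\]
The first inequality follows from \eqref{eq:parts}. For the second we must bound $\int\Gamma\wedge\chi_0\wedge\om_u^n$ from below.

The current $[X^{(i-1)}]\wedge\om_u^n$ is an average of members of $\mathcal C_i$, and all the $\chi_j$ are comparable. So it suffices to bound $\int_W\log|f_i|^2\chi_i^{r-i+1}$ from below for $W\in\mathcal C_i$. Apply \eqref{eq:product} in the embedding by $|B_i|$, with standard Gaussian sections. Up to a constant, the integral equals
\[
\Ex\log|R_W(f_i,\xi_1,\dots)|^2-\Ex\log|R_W(\xi_0,\xi_1,\dots)|^2 .
\]
By \eqref{eq:general}, $R_W(f_i,\cdot)$ is never the zero polynomial. So this expression is continuous on the compact space $\mathcal C_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}\label{sec:end}
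Write
\[
\Theta=\sum_{j=0}^nk_j\,\alpha^j\varpi^{r-j},\qquad\chi_0\wedge\Theta=\sum_{j=0}^{n-1}k_j'\,\alpha^{j+1}\varpi^{r-j}.
\]
Then $k_0=mb^{r-1}$ and $k'_j=(r+1)k_j+(m+(r-1)b)k_{j+1}$. For $j\ge1$ we have $k_j\sim\binom{r-1}{j-1}b^{r-j}$ as $b\to\infty$. In the cohomology of $T$,
\begin{equation}\label{eq:classes}
b^{1-r}[X]\to(A+mH)H^{r-1},\qquad b^{-r}K_X\cdot[X]\to(r-1)AH^r .
\end{equation}
Since $A\cdot L'^{n-1}=aL'^n$, it follows that
\begin{equation}\label{eq:orders}
-\mu\sim\frac{n(r-1)ab}{m+na},\qquad\frac{k_0'}{k_0}\sim\frac{(r-1)b}m,\qquad\frac{k_j'}{k_j}=O(1)\quad(j\ge1).
\end{equation}

\emph{The special fiber.} For $u=u_\rho$ define the nonnegative numbers
\[
U_j=-\cE_{\alpha^j\varpi^{r-j}}(u),\qquad U'_j=-\cE_{\alpha^{j+1}\varpi^{r-j}}(u).
\]
The form $\varpi^r$ is the average of the fibers $S\times\{x\}$. On such a fiber $u=u_{\rho_x}+\phi(x)$, where $\rho_x$ has trace one on $V'$ and $\phi$ is the potential on $\PP^r$ of the partial trace of $\rho$. The integral $\int\phi\,\varpi^r$ is bounded. So averaging Proposition \ref{prop:S} gives
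\begin{equation}\label{eq:U0}
U'_0\le(1-\delta)\frac{na}{n+1}U_0+C .
\end{equation}

For $1\le j<n$, the form $\alpha^j\varpi^{r-j}$ is an average of irreducible $n$-folds $W=S'\times\PP^j$, where $S'$ is cut out by $j$ general members of $|A|$. They have a common degree $L^n\cdot W>0$. By Lemma \ref{lem:mult}, $\sup_W(-u)\le-\cE_W(u)+C$. Also $-\cE_{\alpha\wedge[W]}(u)\le n(A\cdot L^{n-1}\cdot W)\sup_W(-u)$. Hence
\begin{equation}\label{eq:Uj}
U'_j\le C_1(U_j+1),
\end{equation}
with $C_1$ independent of $b$.

Combine \eqref{eq:orders}, \eqref{eq:U0} and \eqref{eq:Uj} with the choice of $m$. For large $b$ we find $\delta'\in(0,1)$ such that
\[
-\cE_{\chi_0\wedge\Theta}(u)=\sum k'_jU'_j\le(1-\delta')\frac{|\mu|}{n+1}\big(-\cE_\Theta(u)\big)+C .
\]
By Lemma \ref{lem:compare}, the same inequality holds with $[X]$ in place of $\Theta$.

The class $[\chi_0]-K_X=A-K_S+(r+1)H$ is ample and $u\le0$. So $-\cE_{\Ric\om}(u)\ge\cE_{\chi_0\wedge[X]}(u)-C$ on $X$. Now \eqref{eq:chen} gives
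\[
d\cdot\nu(u)\ge\delta'\frac{|\mu|}{n+1}\big(-\cE_X(u)\big)-C .
\]
Since $d\cdot J(u)=\int_Xu\,\om^n-\frac1{n+1}\cE_X(u)\le-\frac1{n+1}\cE_X(u)$, this proves (1).

\emph{The other fibers.} Let $y\ne0$. The subspace of $V$ vanishing on $D\times\PP^r$ generates $L-D$. Let $\rho_t$ be $1$ on this subspace and $t\in(0,1)$ on its orthogonal complement. Up to scalars, this is the path of a one parameter subgroup of $G$. Put $u_t=u_{\rho_t}$.

We have $v_{\rho_t}\le0$ and $u_t\ge\log t$. By \eqref{eq:gram}, the first term of \eqref{eq:chen} is at most $(n+1)d\log(1/t)$.

Blow up $D|_{X_y}\times\{0\}$ in $X_y\times\PP^1$, with exceptional divisor $E$. The potentials $u_{|z|^2}$ define a smooth metric on $L-E$ near the central fiber. So the slopes of the energies are intersection numbers \cite[Section 3]{BHJ}. For $(\Xi,p)=([X_y],n)$ or $(\Ric\om,n-1)$,
\[
\lim_{t\to0}\frac{\cE_\Xi(u_t)}{\log(1/t)}=(L-E)^{p+1}\cdot\Xi=(p+1)\int_0^1\big((L-sD)^p-L^p\big)\cdot\Xi\,ds .
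\]
Substitution in \eqref{eq:chen} gives
\[
\limsup_{t\to0}\frac{\nu(u_t)}{\log(1/t)}\le n+1+|\mu|\int_0^1\Big(\frac{K_{X_y}\cdot(L-sD)^{n-1}}{K_{X_y}\cdot L^{n-1}}-\frac{(L-sD)^n}{L^n}\Big)ds .
\]
These intersection numbers are taken on $X_y$ and do not depend on $y$.

On $S$ we have $(L'-sD)^n=L'^n-s^n$ and $A\cdot(L'-sD)^{n-1}=a(L'^n-\beta s^{n-1})$. By \eqref{eq:classes}, as $b\to\infty$ the integral tends to
\[
\frac{m}{(m+na)L'^n}\Big(\frac1{n+1}-\frac\beta n\Big).
\]
This is negative by \eqref{eq:beta}, while $|\mu|\to\infty$ by \eqref{eq:orders}. So for large $b$ we have $\nu(u_t)\to-\infty$, which proves (2).

By Theorem \ref{thm:paul}, both loci of the equivariant family $(\sigma\cdot X_y)$ over $G\times Y$ equal $G\times\{0\}$. This set is not open, and it is the preimage of the corresponding loci in the Hilbert scheme. \qed

\end{document}
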